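\documentclass[12pt,fleqn]{article}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Nowhere-zero 6-flows on signed graphs with short unbalanced circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
Bouchet conjectured that every flow-admissible signed graph has a nowhere-zero 6-flow. We prove this for all signed graphs in which every negative edge is a loop or is parallel to a positive edge. No connectivity is assumed. The class contains the graphs of Schubert and Steffen with flow number 6, so the bound is best possible.

More generally, the conjecture holds for a cubic signed graph if each 2-edge-connected unbalanced induced subgraph with at most four outgoing edges contains an unbalanced circuit of length at most 2. It also holds for signed graphs without three edge-disjoint unbalanced circuits. The full conjecture is not settled here.
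}
\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. In a {\em signed graph} $(G,\sigma)$, each edge $e$ of $G$ has a sign $\sigma(e) \in \{\pm 1\}$. A circuit is {\em unbalanced} if the product of its signs is $-1$. A signed graph is {\em unbalanced} if it has such a circuit, and {\em balanced} otherwise. A {\em digon} is an unbalanced circuit of length 2. Negative loops and digons are the {\em short} unbalanced circuits.

Every edge consists of two half-edges, and it is convenient to put flow values on these. For an abelian group $A$, an {\em $A$-flow} is a map $f$ from the half-edges to $A$ such that the values at each vertex sum to 0, and $f(h') = -\sigma(e) f(h)$ for the two halves $h,h'$ of each edge $e$. This is the usual notion, with $f(h)$ the amount that leaves a vertex through $h$. A {\em nowhere-zero $k$-flow} is a $\mathbb{Z}$-flow with $0 < |f(h)| < k$ for all $h$. The least such $k$ is the {\em flow number} $F((G,\sigma))$, and $(G,\sigma)$ is {\em flow-admissible} if some $k$ exists.

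{\em Switching} at a vertex $v$ changes the sign of each non-loop edge at $v$. If we also negate the values on the half-edges at $v$, then flows remain flows. A balanced graph can be switched so that all its edges are positive. A connected flow-admissible graph cannot be switched to have exactly one negative edge, and it has no bridge with a balanced side \cite{Bouchet}.

\begin{conjecture}[\cite{Bouchet}] \label{conj}
Every flow-admissible signed graph has a nowhere-zero 6-flow.
\end{conjecture}

For balanced graphs this is Seymour's theorem \cite{Seymour}. Bouchet's general bound of 216 was lowered to 30 by Z\'yka \cite{Zyka}, to 11 by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ}, to 9 by Han, Li, Luo and Zhou \cite{HLLZ}, and to 8 by Echeverr\'{\i}a and Henderschedt \cite{EH}. The bound 6 is known, for instance, for series-parallel graphs \cite{KR} and for graphs without two edge-disjoint unbalanced circuits \cite{WLZZ}. Nurse \cite{Nurse} proved it for cyclically 5-edge-connected cubic graphs, by lifting a $\mathbb{Z}_6$-flow with a perfect matching.

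The conjecture is tight at the other end of the connectivity scale. Let $G_n$ be the cubic graph consisting of $n$ digons joined in a ring. Schubert and Steffen \cite{SS} showed that its flow number is 6 for every odd $n \geq 3$; see also the survey \cite{KLR}. We prove the conjecture whenever the negative edges come from digons and loops, whatever the rest of the graph is.

\begin{theorem} \label{general}
Let $(G,\sigma)$ be flow-admissible. If every negative edge is a loop or is parallel to a positive edge, then $F((G,\sigma)) \leq 6$.
\end{theorem}

The graphs $G_n$ show that the bound is sharp. As far as we know, the best earlier bound for this class is 8.

Theorem \ref{general} follows from a result which allows other negative edges as well. For $Y \subseteq V(G)$, let $d(Y)$ be the number of edges with exactly one end in $Y$. We call $Y$ a {\em fragment} if $d(Y) \leq 4$ and $G[Y]$ is 2-edge-connected and unbalanced. A vertex with a negative loop counts as 2-edge-connected, and $Y = V(G)$ is permitted.

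\begin{theorem} \label{main}
Let $(G,\sigma)$ be a flow-admissible signed cubic graph. If every fragment contains a short unbalanced circuit, then $F((G,\sigma)) \leq 6$.
\end{theorem}

With digons present, one cannot simply take a $\mathbb{Z}_6$-flow and lift it. Insert a digon into each edge of $K_4$. This graph has a nowhere-zero $\mathbb{Z}_6$-flow with values $\pm 2$ outside the digons, and it meets the parity condition of Theorem \ref{modular} below. In a congruent 6-flow, each of the four original vertices would be incident with exactly one edge of absolute value 4. But each of the six digons would need one.

We therefore construct the modular flow so that many digons have the residue 3 on one side and $\pm 1$ on the other. Such a digon puts no condition on the lift. We then show that the freedom gained at these digons pays for all the others.

Section \ref{multipoles} constructs the modular flows. Section \ref{lifting} turns lifting into a matching problem, and as a by-product it extends the theorem of Nurse to cubic graphs without three disjoint fragments. Section \ref{strings} treats strings of digons and balanced 2-edge-cuts. Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorem \ref{general} in Section \ref{degrees}.

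\section{Modular flows on multipoles} \label{multipoles}

A {\em multipole} is a signed graph with additional half-edges, its {\em legs}, such that every vertex is incident with exactly three half-edges. Flows on multipoles are defined as above. A leg has no partner, so it appears only in the sum at its vertex. For a vertex set $Y$, the number $d(Y)$ now also counts the legs at $Y$. We regard $Y$ itself as a multipole with $d(Y)$ legs.

A {\em strand} is a path, possibly a single vertex, together with two distinct legs $l,l'$, one at each end. For a strand $P$ there is a $\mathbb{Z}_3$-flow $\chi$ which is nonzero exactly on the half-edges of $P$. Adding a multiple of $\chi$ to a $\mathbb{Z}_3$-flow $\phi$ is called {\em shifting} $P$. The quantity
\[ \gamma(P) = \phi(l)\chi(l) - \phi(l')\chi(l') \]
is defined up to sign, and it is not changed by shifting. It is a signed sum of the values of $\phi$ on the third half-edges at the vertices of $P$.

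We say that $P$ is {\em split} if $\gamma(P) \neq 0$. Each leg of $P$ has value 0 for exactly one of the three shifts, and $P$ is split if and only if these two shifts differ.

For $O = \emptyset$, the next lemma is Seymour's argument \cite{Seymour} in the form used in \cite{DLLLZZ}. The new point is that the strands can be made split.

\begin{lemma} \label{node}
Let $M$ be a connected loopless multipole with $d(Y) \geq 2$ for every non-empty vertex set $Y$. Let $O$ be a set of legs of even size. If $O$ contains all legs, fix some $o \in O$. Then there are a family ${\cal C}$ of disjoint circuits and strands and a $\mathbb{Z}_3$-flow $\phi$ such that \\
1) the legs of the strands of ${\cal C}$ are exactly the elements of $O$, \\
2) $\phi$ is nonzero on every half-edge outside ${\cal C}$, and \\
3) every strand of ${\cal C}$ is split, except possibly the one containing $o$.
\end{lemma}
{\bf Proof.} We use induction on the number of vertices. The condition on $d$ is inherited by every vertex set. If $M$ has one vertex, give all three legs the value 1. If $|O|=2$, then the resulting strand is split.

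Suppose that $M$ has a bridge $e$. Cut it to obtain multipoles $M_1$ and $M_2$, each with a new leg. If both contain an even number of elements of $O$, leave the new legs outside $O$ and apply induction. All strands are split, and after negating the flow on $M_2$ if necessary, the two flows fit together on $e$.

Otherwise put both new legs into $O$. Choose the notation so that $M_1$ contains a leg outside $O$ if there is one, and contains $o$ if not. Apply induction, with the new leg of $M_2$ in the role of $o$ if one is needed there. Let $P_i$ be the strand of $M_i$ that ends in $e$. Shift $P_2$ so that the flows fit together, and let $P$ be the union of $P_1$ and $P_2$. Then $\gamma(P) = \pm\gamma(P_1) \pm \gamma(P_2)$, and negating the flow on $M_2$ beforehand changes the second sign. Hence we can make $P$ split if $P_1$ is split. If $P_1$ is not split, then $P$ contains $o$. All other strands are as required.

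We may now assume that $M$ is bridgeless and has at least two vertices. Then each vertex has at most one leg, and any two vertices lie on a common circuit. We choose a circuit or strand $Q$ as follows.

If $O = \emptyset$, let $Q$ be a circuit through two vertices with legs.

If $O \neq \emptyset$, then a spanning tree of $M$ contains a forest $J$ whose vertices of odd degree are the vertices with a leg in $O$. These vertices are incident with only two edges, so $J$ and $O$ form disjoint strands. If $O$ contains all legs, let $Q$ be the strand containing $o$. Otherwise let $x$ be a vertex with a leg outside $O$. We claim that the strands can be chosen so that one of them contains $x$, and we take that one as $Q$.

Suppose that $x$ is not in $J$. Among the circuits through $x$ that meet $J$, let $Z$ have the fewest edges outside $J$. Suppose that a subpath of $J$ joins two vertices of $Z$ and shares no edge or inner vertex with $Z$. It can replace the arc of $Z$ between its ends that avoids $x$. This arc has an edge outside the forest $J$, contrary to the choice of $Z$. Hence $Z$ meets each strand in at most one subpath. This subpath has an edge, as every vertex has only three half-edges. In the symmetric difference of $Z$ and the strands, every maximal arc of $Z$ outside $J$ therefore continues at both ends to a leg of $O$. So we obtain disjoint strands again, and one of them contains $x$. This proves the claim.

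In each case, every component of $M - V(Q)$ has an even number of legs in $O$. It also has a leg outside $O$, which comes from an edge to $Q$. Apply induction to these components; all their strands are split. This gives nonzero values to the edges between them and $Q$. Give nonzero values to the chords of $Q$ and to the remaining legs at $Q$ that are not in $O$, and add $Q$ to ${\cal C}$.

It remains to extend the flow to $Q$. This is always possible if $Q$ is a strand or an unbalanced circuit. If $Q$ is a strand through $x$, then one of the two nonzero values on the leg at $x$ makes $\gamma(Q) \neq 0$. If $Q$ is a balanced circuit, then a signed sum of the values on its third half-edges has to vanish. Two of these half-edges are legs, and every element of $\mathbb{Z}_3$ is a sum of two nonzero elements. So this can be arranged.
\hfill $\square$

\medskip
The characteristic function of ${\cal C}$ is a $\mathbb{Z}_2$-flow. Together with $\phi$ it forms a nowhere-zero flow with values in $\mathbb{Z}_2 \times \mathbb{Z}_3 \cong \mathbb{Z}_6$, whose odd legs are those of $O$. This remains true after shifting strands of ${\cal C}$.

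\section{From modular flows to integer flows} \label{lifting}

This section describes the lifts of a $\mathbb{Z}_6$-flow as matchings. The idea goes back to the case of 3-flows \cite{XZ} and of $(2+\frac{1}{t})$-flows \cite{SS}. For $\mathbb{Z}_6$ it is used in \cite{Nurse} and \cite{EH}.

Let $\psi$ be a nowhere-zero $\mathbb{Z}_6$-flow on a multipole $M$. Represent $\psi(h)$ by $w(h) \in \{1,\dots,5\}$. The sum at a vertex is 6 or 12, and after switching we may assume that it is always 6. In particular $w(h) \leq 4$. The two halves of a negative edge have the same weight, and the weights of the two halves of a positive edge sum to 6.

Select one half-edge at each vertex. Put $f(h) = w(h)-6$ if $h$ is selected, and $f(h) = w(h)$ otherwise. Then $f$ is a nowhere-zero 6-flow, provided that both or none of the halves of each negative edge are selected, and exactly one half of each positive edge.

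Let $\Gamma(M,\psi)$ arise from $M$ by subdividing every positive edge once. Its edges and legs inherit the weights $w$, and the total weight at each vertex is 6, where loops count twice. Every set of legs and non-loop edges of $\Gamma(M,\psi)$ that covers each vertex exactly once gives a selection as required.

For a vertex set $K$ of a weighted graph, let $w(K)$ be the total weight of the edges leaving $K$ and of the legs at $K$. This number is even whenever all vertices have even total weight.

A graph is {\em factor-critical} if deleting any one vertex leaves a graph with a perfect matching. A factor-critical graph with more than one vertex is 2-edge-connected and has an odd circuit \cite{LP}.

\begin{lemma} \label{critical}
Let $K$ induce a factor-critical subgraph of $\Gamma(M,\psi)$, and let $Y = K \cap V(M)$. If $w(K) < 6$, then $M[Y]$ is 2-edge-connected and unbalanced, and $d(Y) \leq 4$.
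\end{lemma}
{\bf Proof.} Since $w(K)$ is even, it is at most 4. If $K$ is a single vertex, then it carries a negative loop, and the statement holds.

Otherwise $K$ induces a 2-edge-connected graph, so each subdividing vertex in $K$ has both its neighbours in $K$. Hence $M[Y]$ is 2-edge-connected, and each of the $d(Y)$ half-edges leaving $Y$ contributes at least 1 to $w(K)$. An odd circuit in $K$ has an odd number of negative edges, because each positive edge has become a path of length 2.
\hfill $\square$

\medskip
We use Tutte's 1-factor theorem in the following form, which is due to Gallai and Edmonds.

\begin{theorem}[see \cite{LP}] \label{GE}
If a graph $\Gamma$ of even order has no perfect matching, then there is a vertex set $S$ such that $\Gamma - S$ has at least $|S|+2$ components and all of them are factor-critical.
\end{theorem}

\begin{corollary} \label{cover}
Let $T \subseteq V(\Gamma)$. If no matching of $\Gamma$ covers $V(\Gamma) - T$, then there is a vertex set $S$ such that $\Gamma - S$ has at least $|S|+1$ factor-critical components disjoint from $T$.
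\end{corollary}
{\bf Proof.} Add a complete graph $Z$ with at least $|V(\Gamma)|$ vertices, so that the total order is even, and join all of $Z$ to all of $T$. The new graph has no perfect matching. Let $S'$ be given by Theorem \ref{GE}. Counting components shows that $Z \not\subseteq S'$. So one component contains $(Z \cup T) - S'$, and the others are as required for $S = S' - Z$.
\hfill $\square$

\medskip
Suppose that every vertex of $\Gamma$ has total weight at most 6. Let $K_1,\dots,K_q$ be components of $\Gamma - S$ without legs, and let $X = S \cup K_1 \cup \dots \cup K_q$. Everything counted by $w(X)$ or by some $w(K_i)$ is incident with $S$, and nothing is counted twice. Therefore
\begin{equation} \label{count}
\sum_{i=1}^q (6 - w(K_i)) \geq 6(q - |S|) + w(X).
\end{equation}

We first apply this to an arbitrary modular flow of the right parity.

\begin{theorem}[\cite{DLLLZZ}] \label{modular}
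Every flow-admissible signed graph has a nowhere-zero $\mathbb{Z}_6$-flow in which the number of negative edges with odd value is even.
\end{theorem}

\begin{theorem} \label{three}
If a flow-admissible signed cubic graph $(G,\sigma)$ has no three pairwise disjoint fragments, then $F((G,\sigma)) \leq 6$.
\end{theorem}
{\bf Proof.} We may assume that $G$ is connected. Take $\psi$ from Theorem \ref{modular}, and let $\Gamma = \Gamma(G,\psi)$. The odd edges form an even subgraph, so the parity condition survives switching. The edge weights of $\Gamma$ sum to $3|V(\Gamma)|$, and each positive edge of $G$ contributes 6. Hence $\Gamma$ has even order.

If $\Gamma$ has no perfect matching, then the components given by Theorem \ref{GE} satisfy $\sum (6 - w(K_i)) \geq 12$ by (\ref{count}). Each $w(K_i)$ is even and positive, so at least three of them are less than 6. Lemma \ref{critical} gives three disjoint fragments, a contradiction.
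\hfill $\square$

\section{Digons and 2-edge-cuts} \label{strings}

A {\em string} of length $k \geq 1$ in a cubic graph is a sequence of $k$ disjoint digons, in which consecutive digons are joined by an edge, together with the two {\em end edges} that leave the first and the last digon. Computations like the following appear in \cite{SS} and \cite{KR}.

\begin{lemma} \label{string}
Give the end edges of a string of length $k$ values of arbitrary sign and with absolute values $p$ and $q$. They extend to a nowhere-zero 6-flow on the string in each of the following cases. \\
1) $p,q \in \{1,3,5\}$ and $p \neq q$. \\
2) $k$ is odd and $\{p,q\} = \{2,4\}$. \\
3) $k$ is even and $p = q \in \{2,4\}$.
\end{lemma}
{\bf Proof.} If the third half-edges at the vertices of a digon have values $a$ and $b$, then its edges must have absolute values $|a+b|/2$ and $|a-b|/2$. These lie in $\{1,\dots,5\}$ whenever $|a|$ and $|b|$ are distinct elements of $\{1,\dots,5\}$ of the same parity. In each of the three cases there is a sequence $p = t_0, t_1, \dots, t_k = q$ in $\{1,3,5\}$ or in $\{2,4\}$ whose consecutive terms are distinct.
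\hfill $\square$

\begin{lemma} \label{balanced}
Let $M$ be a connected multipole with only positive edges and with exactly two legs $l,l'$. Suppose that $d(Y) \geq 2$ for every non-empty vertex set $Y$. For every $a \in \{\pm 1,\dots,\pm 5\}$ there is a nowhere-zero 6-flow $f$ on $M$ with $f(l) = a$ and $f(l') = -a$.
\end{lemma}
{\bf Proof.} The condition on $d$ excludes loops. Apply Lemma \ref{node} with $O = \emptyset$ if $a$ is even, and with $O = \{l,l'\}$ if $a$ is odd. After negating or shifting, we obtain a nowhere-zero $\mathbb{Z}_6$-flow with value $a$ on $l$, and hence $-a$ on $l'$. Join the legs to a positive edge $e$.

By Tutte's theorem \cite{Tutte}, this flow is congruent modulo 6 to a nowhere-zero 6-flow. Orient the edges so that all values are positive. Then $e$ lies in a directed circuit. Subtracting 6 along this circuit gives a second such flow, and one of the two has value $a$ on $l$.
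\hfill $\square$

\medskip
We also need a consequence of a theorem of Fleischner.

\begin{theorem}[\cite{Fleischner}] \label{Fl}
Every bridgeless loopless graph of minimum degree at least 3 has a spanning subgraph in which all degrees are even and positive.
\end{theorem}

\begin{corollary} \label{even}
Every bridgeless graph $N$ has an even subgraph $A$ such that every vertex of degree at least 3 is incident with an edge of $A$, and $N - E(A)$ is a forest.
\end{corollary}
{\bf Proof.} The first property follows by induction on the number of edges. A loop can be deleted and later added to $A$, an isolated vertex can be ignored, and a vertex of degree 2 can be suppressed. If none of these is present, then Theorem \ref{Fl} applies. Finally, add circuits of $N - E(A)$ to $A$ as long as there are any.
\hfill $\square$

\section{Proof of Theorem \ref{main}} \label{proofmain}

Let $(G,\sigma)$ be a counterexample with as few vertices as possible. It is connected, and it is unbalanced by Seymour's theorem. The unbalanced cubic graph with two vertices and three parallel edges is not flow-admissible. Hence the digons of $G$ are pairwise disjoint.

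\subsection*{Reductions}

\begin{lemma} \label{no2}
There is no vertex set $X$ such that $G[X]$ is connected and balanced and $d(X) = 2$.
\end{lemma}
{\bf Proof.} Suppose that there is one, and switch so that $G[X]$ has only positive edges. No bridge of $G$ has a balanced side, so $d(Y) \geq 2$ for all non-empty $Y \subseteq X$. In particular, the two edges $e_1,e_2$ leaving $X$ have distinct ends in $X$.

Delete $X$, and join the outer ends of $e_1$ and $e_2$ by an edge $e$ of sign $\sigma(e_1)\sigma(e_2)$. The resulting cubic graph $G'$ inherits a nowhere-zero flow from $G$.

Let $Y$ be a fragment of $G'$. If $e$ is not an edge of $G'[Y]$, then $Y$ is a fragment of $G$. Otherwise $Y \cup X$ is a fragment of $G$, since every bridge of $G[X]$ separates $e_1$ from $e_2$. A short unbalanced circuit in $G[Y \cup X]$ cannot meet $X$. So in both cases $Y$ contains a short unbalanced circuit.

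By minimality $G'$ has a nowhere-zero 6-flow. It extends to $G$ by Lemma \ref{balanced}, a contradiction.
\hfill $\square$

\medskip
Delete the bridges of $G$, and regard each component $B$ as a multipole whose legs are the halves of its bridges. If $B$ has legs, fix one of them, $b$, and a number $p \in \{2,4\}$. We prove the following statement.

\medskip
\noindent
$(*)$ {\em $B$ has a nowhere-zero 6-flow $f$ with values in $\{\pm 2, \pm 4\}$ on all its legs, and with $|f(b)| = p$ if $b$ is defined.}

\medskip
This suffices. The components and bridges form a tree. We treat the components one after another along this tree, using as $b$ the bridge to the part already treated, and negating the flow on $B$ if necessary.

If $B$ is a vertex with a loop, then the loop is negative and receives the value $p/2$. If $B$ is a digon, its legs receive the absolute values $p$ and $6-p$. In all other cases $B$ is loopless, and both edges leaving a digon of $B$ belong to $B$. If every vertex of $B$ lies in a digon, then $G$ is a ring of at least two digons. Give the edges between them absolute values in $\{1,3,5\}$, with consecutive ones distinct, and use Lemma \ref{string}.

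So assume that some vertex of $B$ lies in no digon. A {\em node} is a component of the graph obtained from $B$ by deleting the vertices of all digons. We regard it as a multipole. Its legs are halves of bridges of $G$ and halves of end edges of maximal strings. From now on, all strings are maximal.

By the hypothesis of the theorem, no node contains a fragment. Moreover, $d(Y) \geq 2$ for every non-empty subset $Y$ of a node. This is clear if $Y \neq V(B)$. If $Y = V(B)$ and $d(Y) \leq 1$, then $B$ is unbalanced, and $Y$ would be a fragment. So Lemma \ref{node} applies to every node.

Let $N$ be the graph whose vertices are the nodes and whose edges are the strings. It is connected and bridgeless.

\begin{lemma} \label{degree}
A node $U$ that is incident with no bridge of $G$ has degree at least 3 in $N$.
\end{lemma}
{\bf Proof.} Otherwise $d(U) = 2$, and $U$ is unbalanced by Lemma \ref{no2}. Let $Y$ be the vertex set of a maximal 2-edge-connected subgraph of $U$ that contains an unbalanced circuit. Each component of $U - Y$ is joined to $Y$ by exactly one edge, so it contains a leg of $U$. Hence $d(Y) \leq 2$, and $Y$ is a fragment inside a node, a contradiction.
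\hfill $\square$

\medskip
Take an even subgraph $A$ of $N$ as in Corollary \ref{even}, and let $R = N - E(A)$. Root each tree of the forest $R$. If $b$ is defined, let the node containing $b$ be a root. For a string $s$ of $R$, let $U_s$ be its end farther from the root. The nodes $U_s$ are pairwise distinct and do not contain $b$. By Lemma \ref{degree}, each of them is incident with a string of $A$ or with a bridge of $G$ other than $b$.

\subsection*{The modular flow}

For a node $U$, let $O(U)$ be the set of its legs that belong to strings of $A$. It has even size. Call $U$ {\em full} if all its legs are in $O(U)$.

In each component of $A$ that has an edge, choose a base node, which is not full if this is possible, and a spanning tree. For a full node $U$ other than the base, let $o(U)$ be the leg of the first string on the tree path from $U$ to the base. For a full base, choose $o(U)$ arbitrarily.

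Apply Lemma \ref{node} to every node $U$, with $O(U)$ and $o(U)$. The strands and the strings of $A$ form disjoint cyclic sequences $P_1,s_1,P_2,\dots,P_m,s_m$, which we call {\em tours}.

\begin{lemma} \label{tours}
Every tour contains a split strand, with at most one exception. If there is an exception, then $A = N$ and $G$ has no bridge.
\end{lemma}
{\bf Proof.} Suppose that a tour has no split strand. Then each of its strands lies in a full node $U$ and contains $o(U)$. Among the nodes on the tour, take one that is closest to the base in the spanning tree. It must be the base, since otherwise the tour continues through $o(U)$ to a closer node.

So the base is full, and by its choice all nodes of this component of $A$ are full. As $N$ is connected, this component is all of $N$, and $B$ has no legs. The tour is the unique one that contains the leg $o(U)$ of the base.
\hfill $\square$

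\medskip
Call a leg {\em null} if its $\mathbb{Z}_3$-value is 0. By shifting a strand, we can make a given one of its legs null or non-null, as we wish. If the strand is split, we can require at the same time that its other leg is non-null. If it is not split, then its two legs are null for the same shift.

Consider a tour in which $P_1$, say, is split. We decide that the leg of $P_1$ at $s_1$ will be non-null. Shift $P_2,\dots,P_m$ in turn so that each of $s_1,\dots,s_{m-1}$ has exactly one null end. Then shift $P_1$ so that the same holds for $s_m$.

In a tour without a split strand, make the legs of $P_i$ null for even $i$ and non-null for odd $i$. Every string of this tour then has exactly one null end, except that $s_m$ has none if $m$ is odd. In that case we call $s_m$ {\em exceptional}.

Let $M$ be the disjoint union of the nodes. We have constructed a nowhere-zero $\mathbb{Z}_6$-flow $\psi$ on $M$ with the following values on the legs.
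\begin{itemize}
\item A non-exceptional string of $A$ has the value 3 at one end and $\pm 1$ at the other.
\item An exceptional string has the value $\pm 1$ at both ends.
\item All other legs have the value $\pm 2$.
\end{itemize}

\subsection*{The matching problem}

Call a leg {\em free} if it belongs to a non-exceptional string of $A$, or to a bridge of $G$ other than $b$. In any lift of $\psi$, such a string has absolute value 3 at one end and 1 or 5 at the other, so Lemma \ref{string} applies to it. Such a bridge has absolute value 2 or 4. Hence free legs impose no condition. We extend $\Gamma(M,\psi)$ to a weighted graph $\Gamma$ that encodes the conditions at the other legs.

Let $l$ be the leg $b$ or a leg of a string of $R$. It has weight 2 or 4. If the weight is 2, put $\hat{l} = l$. If it is 4, let $l$ end at a new vertex, and give this vertex a new leg $\hat{l}$ of weight 2. In both cases the lift has absolute value 4 on $l$ if and only if $\hat{l}$ is used in the matching. Now proceed as follows.

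\medskip
\noindent
(a) If a string of $R$ with legs $l_1,l_2$ has even length, join $\hat{l}_1$ and $\hat{l}_2$ to one edge of weight 2.

\noindent
(b) If a string $s$ of $R$ with legs $l_1,l_2$ has odd length, let $\hat{l}_1$ and $\hat{l}_2$ end at a new vertex $z_s$.

\noindent
(c) If $b$ is defined and $p = 4$, let $\hat{b}$ end at a new vertex $z_b$. If $p = 2$, let $\hat{b}$ end at a new vertex, and join this vertex to a further new vertex $z_b$ by an edge of weight 4.

\noindent
(d) If there is an exceptional string, then both its legs have weight 1. Let them end at a new vertex $z^*$.

\medskip
The legs of $\Gamma$ are now exactly the free legs. The total weight is 4 at each $z_s$, it is $6-p$ at $z_b$, and it is 2 at $z^*$. At every other vertex it is 6.

Suppose that a matching of $\Gamma$ covers all vertices without a free leg. At each uncovered vertex select a free leg. This gives a nowhere-zero 6-flow $f$ on $M$. By (a) and (b), the absolute values at the ends of a string of $R$ are equal if its length is even, and they are 2 and 4 if its length is odd. By (c) we have $|f(b)| = p$. By (d), an exceptional string has absolute values 1 and 5 at its ends. So $f$ extends over all strings by Lemma \ref{string}, and $(*)$ follows.

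Suppose therefore that there is no such matching. By Corollary \ref{cover}, there are a vertex set $S$ and factor-critical components $K_1,\dots,K_q$ of $\Gamma - S$ without legs such that $q > |S|$. With $X = S \cup K_1 \cup \dots \cup K_q$, inequality (\ref{count}) gives
\begin{equation} \label{final}
\sum_{i=1}^q (6 - w(K_i)) \geq 6 + w(X).
\end{equation}

\begin{lemma} \label{light}
If $w(K_i) < 6$, then $K_i = \{z_s\}$ for some $s$, or $K_i = \{z_b\}$, or $z^* \in K_i$.
\end{lemma}
{\bf Proof.} The graph $\Gamma$ has no loops, so the statement is clear if $K_i$ is a single vertex. Otherwise $K_i$ is 2-edge-connected. Suppose that $z^* \notin K_i$.

The non-exceptional strings of $A$ contribute no edges to $\Gamma$, and $R$ is a forest. If $z^*$ exists, then $R$ has no edges and $b$ is not defined. Hence all edges of $\Gamma$ that come from $b$ or from strings of $R$ are bridges of $\Gamma$. It follows that $K_i$ consists of vertices of one node and of vertices subdividing its edges. By Lemma \ref{critical} this node contains a fragment, a contradiction.
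\hfill $\square$

\medskip
Assume first that $z^*$ exists. By Lemma \ref{tours} there are no vertices $z_s$ or $z_b$, so only a component $K_i$ containing $z^*$ can contribute a positive term to (\ref{final}). By Lemma \ref{degree}, every node has at least three legs, and at most two of them belong to the exceptional string. So every node has a free leg, and $K_i$ is not a whole component of $\Gamma$. Thus $w(K_i) \geq 2$, and the left side of (\ref{final}) is at most 4, a contradiction.

Assume now that $z^*$ does not exist. Let $r$ be the number of components $K_i$ of the form $\{z_s\}$. By Lemma \ref{light}, the left side of (\ref{final}) is at most $4 + 2r$. It remains to show that $w(X) \geq 2r$. Paths to unconstrained ends play a similar role in the count of \cite{EH}.

Let $\{z_s\}$ be one of these $r$ components. Let $\Gamma_s$ be the connected subgraph of $\Gamma$ that consists of the subdivided node $U_s$ and the path from $U_s$ to $z_s$. These subgraphs are pairwise disjoint, and each of them has a free leg. Let $X_s$ be the component containing $z_s$ of the subgraph of $\Gamma_s$ induced by its vertices in $X$. Let $L_s$ consist of the free legs at $X_s$ and the edges of $\Gamma_s$ that leave $X_s$.

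The set $L_s$ is not empty, since $\Gamma_s$ is connected and has a free leg. Every other edge of $\Gamma$ leaving $X_s$ comes from a string of $R$, and so has even weight. As $w(X_s)$ is even, the total weight of $L_s$ is even, and hence at least 2. Finally, each edge of $L_s$ leaves $X$, so all of $L_s$ is counted in $w(X)$. The sets $L_s$ are disjoint, and therefore $w(X) \geq 2r$.

This contradicts (\ref{final}), and Theorem \ref{main} is proved.
\hfill $\square$

\section{Signed graphs with arbitrary degrees} \label{degrees}

We use the standard reduction to cubic graphs, as described in \cite{Nurse}. Fix a nowhere-zero integer flow $f$ on $(G,\sigma)$. To {\em split off} two half-edges $h,h'$ at a vertex $v$ of degree at least 4, move them to a new vertex $v'$. If $f(h) + f(h') \neq 0$, also join $v$ and $v'$ by a positive edge. The new graph inherits a nowhere-zero flow, and each of its nowhere-zero 6-flows restricts to one of $(G,\sigma)$.

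Repeat this until all degrees are at most 3. Then discard isolated vertices and components that are circuits; the latter are balanced and have nowhere-zero 2-flows. Finally, suppress the vertices of degree 2. We obtain a flow-admissible signed cubic graph, and if it has a nowhere-zero 6-flow, then so does $(G,\sigma)$.

\medskip
\noindent
{\bf Proof of Theorem \ref{general}.} Suppose that two negative non-loop edges are parallel. If their values under $f$ at a common end sum to 0, delete both; they can later receive the values 1 and $-1$. Otherwise replace them by one negative edge. This is harmless, since each element of $\{\pm 1,\dots,\pm 5\}$ is a sum of two elements of this set. So we may assume that the negative edges lie in pairwise edge-disjoint short unbalanced circuits.

Carry out the reduction, always giving priority to pairs of half-edges that belong to the same one of these circuits. The circuits then stay intact, except that suppressing a vertex may turn a digon into a negative loop. In the resulting cubic graph, every negative edge is again a loop or parallel to a positive edge. Every fragment is induced and contains a negative edge, so it contains a short unbalanced circuit. Hence Theorem \ref{main} applies.
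\hfill $\square$

\medskip
Following \cite{SS}, the integer $X$-flow spectrum $\overline{{\cal S}}_X(G)$ is the set of flow numbers of those flow-admissible signatures of $G$ whose negative edges lie in $X$.

\begin{corollary}
Let $G$ be a graph and $X \subseteq E(G)$. If every edge of $X$ is a loop or is parallel to an edge outside $X$, then every element of $\overline{{\cal S}}_X(G)$ is at most 6.
\end{corollary}

Disjoint unbalanced circuits in the reduced cubic graph correspond to edge-disjoint closed trails of $G$, each with an odd number of negative edges. Each such trail contains an unbalanced circuit. So Theorem \ref{three} extends the result of \cite{WLZZ} as follows.

\begin{corollary}
If a flow-admissible signed graph $(G,\sigma)$ has no three pairwise edge-disjoint unbalanced circuits, then $F((G,\sigma)) \leq 6$.
\end{corollary}

\section{Concluding remarks}

We have not proved Conjecture \ref{conj}. By Theorems \ref{main} and \ref{three}, a cubic counterexample must have three disjoint fragments, and it must have a fragment with no short unbalanced circuit.

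Such a fragment can be a real obstacle for a given modular flow. If the four edges leaving an unbalanced 4-circuit all have absolute value 1, then one of its own edges has value 0. Unlike a digon, such a fragment is not cut off from the nodes, and our argument does not control it.

A fragment with three outgoing edges could be replaced by a single vertex if the first of the following problems has a positive answer.

\begin{problem}
Let $v$ be a vertex of a flow-admissible 3-edge-connected signed cubic graph. Does every assignment of values in $\{\pm 1,\dots,\pm 5\}$ with sum 0 to the half-edges at $v$ extend to a nowhere-zero 6-flow?
\end{problem}

\begin{problem}
Does Theorem \ref{main} remain true if every fragment is only required to contain an unbalanced circuit of length at most 4?
\end{problem}

\end{document}
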